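\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{quex}[thmx]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\wcop}{\mathsf{wCop}}
\DeclareMathOperator{\scop}{\mathsf{sCop}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Groups with intermediate strong cop number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak and strong cop numbers are quasi-isometry invariants of connected graphs, introduced by Lee, Mart\'inez-Pedroza and Rodr\'iguez-Quinche. For every integer $k\geq2$ we construct a finitely generated group with strong cop number $k$. This answers their question of whether a group, or a vertex-transitive graph, can have a finite strong cop number other than one. We determine all pairs of weak and strong cop numbers that occur for groups, and all pairs that occur for connected graphs. We also prove that a finitely presented group with polynomial Dehn function has strong cop number one or infinity.
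\end{abstract}

\maketitle

\section{Introduction}

The game of cops and robber goes back to Quilliot~\cite{Qui} and to Nowakowski and Winkler~\cite{NW}. Lee, Mart\'inez-Pedroza and Rodr\'iguez-Quinche~\cite{LMR} adapted it to coarse geometry and obtained two invariants of a connected graph $\Gamma$, the \emph{weak cop number} $\wcop(\Gamma)$ and the \emph{strong cop number} $\scop(\Gamma)$. They asked whether either can take a value other than $1$ and $\infty$ on a finitely generated group, or on a locally finite vertex-transitive graph~\cite[Questions K and L]{LMR}. Lehner~\cite{Leh} proved that the weak cop number cannot. In this article we show that the strong cop number can, and that it takes every possible value.

Our graphs are simple and connected, and $\dist$ is the path metric. When convenient, a graph is regarded as a geodesic space with edges of length one.

\subsection*{The game and the two cop numbers}
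The game is played by $n$ cops with \emph{speed} $\sigma$ and \emph{reach} $\rho$ against a robber with speed $\psi$. A ball of radius $R$ is fixed in advance. The cops choose their initial vertices, and then the robber chooses his. In each \emph{stage}, every cop moves a distance at most $\sigma$, and the robber is captured if he is now within $\rho$ of a cop. Otherwise he moves along a path of length at most $\psi$ whose vertices are all at distance greater than $\rho$ from the cops. The cops win if the robber is captured, or ends only finitely many stages in the ball.

The number $\wcop(\Gamma)$ is the least $n$ for which
\[\exists\,\sigma\ \exists\,\rho\ \forall\,\psi\ \forall\,R\colon\ \text{$n$ cops win for every ball of radius $R$},\]
and $\scop(\Gamma)$ is the least $n$ for which
\[\exists\,\sigma\ \forall\,\psi\ \exists\,\rho\ \forall\,R\colon\ \text{$n$ cops win for every ball of radius $R$}.\]
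The value is $\infty$ if there is no such $n$. Clearly $\scop(\Gamma)\leq\wcop(\Gamma)$. Both numbers are quasi-isometry invariants~\cite[Corollary G]{LMR}, so they are defined for finitely generated groups through their Cayley graphs.

\subsection*{Strong cop numbers of groups}
Hyperbolic graphs have strong cop number one~\cite[Theorem A]{LMR}. Appenzeller and Klinge~\cite{AK}, and independently Esperet, Gahlawat and Giocanti~\cite{EGG}, proved the converse. Both papers also show that $\wcop(\Gamma)=1$ exactly when $\Gamma$ is quasi-isometric to a tree, and that $\scop(\ZZ^2)=\infty$. Further groups with infinite strong cop number are found in~\cite{AK}, among them lamplighter groups, solvable Baumslag--Solitar groups, branch groups and all non-hyperbolic CAT(0) groups. The existence of intermediate values is raised again in \cite[Question A]{AK} and \cite[Question 1]{EGG}.

\begin{thmx}[Theorem~\ref{thm:group}]\label{thmx:group}
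For every integer $k\geq2$ there is a finitely generated group $G_k$ with $\scop(G_k)=k$.
\end{thmx}

The group $G_k$ has an explicit infinite graphical small cancellation presentation. Its Cayley graph is covered by subdivided copies of the complete graph $K_{k+1}$, whose overlaps become negligible as their size grows, as in the graded presentations of~\cite{OOS}. A large copy lets the robber evade $k-1$ cops. The main point is that $k$ cops suffice. We exhaust the Cayley graph by finite retracts, in such a way that the image of a distant robber moves slowly however fast he runs. One cop follows this image, while the others take control of the next retract.

Lehner's theorem, together with the examples $\ZZ$, $\ZZ^2$ and the hyperbolic surface groups of~\cite[Corollary J]{LMR}, now gives a complete list.

\begin{corx}\label{corx:groups}
The pairs $(\wcop,\scop)$ that occur for finitely generated groups, or for locally finite vertex-transitive graphs, are exactly $(1,1)$ and the pairs $(\infty,k)$ with $1\leq k\leq\infty$.
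\end{corx}

\subsection*{Coarsely simply connected graphs}
Intermediate values disappear when closed paths can be filled efficiently. The terms in the next statement are defined in Section~\ref{sec:discs}. Neither symmetry nor local finiteness is assumed.

\begin{thmx}[Theorem~\ref{thm:discs}]\label{thmx:discs}
If $\Gamma$ is coarsely simply connected, then $\wcop(\Gamma)\in\{1,\infty\}$. If moreover $\Gamma$ has a polynomial isoperimetric function, then $\scop(\Gamma)\in\{1,\infty\}$.
\end{thmx}

For Cayley graphs the first statement is due to~\cite{EGG}. The second extends the result of~\cite{AK} on CAT(0) groups, whose Dehn functions are at most quadratic.

\begin{corx}
A finitely presented group with polynomially bounded Dehn function is hyperbolic or has infinite strong cop number.
\end{corx}

The polynomial bound cannot be removed from Theorem~\ref{thmx:discs}: Proposition~\ref{prop:horoball} gives a tiling of the plane by pentagons with strong cop number two. We do not settle the corresponding problem for groups.

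\begin{quex}
Is there a finitely presented group $G$ with $1<\scop(G)<\infty$?
\end{quex}

\subsection*{The range of the pair of cop numbers}
The last question of~\cite{LMR} asks whether, for positive integers $n>m$, some graph has weak cop number $n$ and strong cop number $m$. The answer is no for $m=1$ and yes otherwise.

\begin{thmx}[Theorem~\ref{thm:pairs}]
The pairs $(\wcop,\scop)$ that occur for connected graphs are exactly $(1,1)$, $(\infty,1)$ and the pairs $(n,m)$ with $2\leq m\leq n\leq\infty$. Each occurs for a graph of bounded degree.
\end{thmx}

\section{Havens and strategies for the robber}

Our lower bounds come from a metric form of the havens of Seymour and Thomas~\cite{ST}. The grouping of stages in the next proof is the meta-stage device of~\cite{AK}.

\begin{definition}
An \emph{$(n,r,H)$-haven} in $\Gamma$ assigns a set of vertices $\beta(c)$ to each $n$-tuple $c$ of vertices, so that:
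\begin{enumerate}
\item any two vertices of $\beta(c)$ are joined by a path of length at most $H$ whose vertices are at distance greater than $r$ from all entries of $c$;
\item $\beta(c)\cap\beta(c')\neq\emptyset$ for all $c$ and $c'$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:haven}
If for arbitrarily large $r$ there is an $(n,r,H)$-haven with some $H=H(r)$, then $\wcop(\Gamma)>n$. If one can take $H=Kr$ with $K$ independent of $r$, then $\scop(\Gamma)>n$.
\end{proposition}

\begin{proof}
Let $r\geq\max\{2\rho,4\sigma\}$ be a value for which there is a haven, and put $\tau=\lfloor r/(4\sigma)\rfloor\geq r/(8\sigma)$. In the weak game the robber takes $\psi=H$. In the strong game he takes $\psi=\lceil8K\sigma\rceil$, which does not depend on $\rho$. In both cases $\tau\psi\geq H$. The union of the sets $\beta(c)$ has diameter at most $2H$, and he chooses a ball containing it.

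Let $c_i$ be the position of the cops after $i\tau$ stages, and put $c_{-1}=c_0$. The robber starts in $\beta(c_0)$. Suppose that after $i\tau$ stages he is in $\beta(c_{i-1})$. During the next $\tau$ stages he walks to $\beta(c_{i-1})\cap\beta(c_i)$ along a path at distance greater than $r$ from $c_{i-1}$. In this period each cop is within $2\tau\sigma\leq r/2$ of his position in $c_{i-1}$, so the robber stays out of reach. Thus he returns to the ball infinitely often.
\end{proof}

A \emph{subdivided $K_{k+1}$} is obtained by replacing the edges of $K_{k+1}$ by paths, which we call \emph{links}. The original vertices are its \emph{branch vertices}. The next lemma is a quantitative instance of the treewidth bound of~\cite{EGG}.

\begin{lemma}\label{lem:clique}
Let $k\geq2$. Suppose that $\Gamma$ contains an isometrically embedded subdivided $K_{k+1}$ whose links have lengths between $\ell\geq20$ and $\ell'$. Then $\Gamma$ has a $(k-1,\lfloor\ell/10\rfloor,k^2\ell')$-haven.
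\end{lemma}

\begin{proof}
Call the subgraph $P$. Cut each link into two halves at a vertex nearest to its midpoint. The \emph{trace} of a cop is the set of vertices of $P$ within $\ell/10$ of him; it has diameter at most $\ell/5$. If the trace comes within $\ell/4$ of a branch vertex, it lies within $9\ell/20$ of that vertex, and we say that the cop \emph{occupies} the vertex. Any other nonempty trace lies in the interior of one link, and the cop \emph{occupies} that link.

Given a position $c$ of $k-1$ cops, let $F$ be the set of unoccupied branch vertices. Then $|F|\geq2$, and at most $|F|-2$ links are occupied. Let $\beta(c)$ be the union of those halves of unoccupied links that contain a vertex of $F$. It misses all traces. It is connected, because the complete graph on $F$ stays connected after deleting $|F|-2$ edges, and it has at most $k^2\ell'$ edges.

Let $c'$ be another position, with corresponding set $F'$. If $F$ meets $F'$, then $\beta(c)$ meets $\beta(c')$. Otherwise there are $|F||F'|>|F|+|F'|-4$ links between $F$ and $F'$. One of them is unoccupied in both positions, and its middle vertex lies in both sets.
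\end{proof}

\section{Contracting filtrations and strategies for the cops}

Following the image of the robber under a retraction is a classical tactic~\cite{AF}, and hyperbolic graphs are characterized by a dismantling order in~\cite{CCPP}. Here we use a sequence of retractions that contract more strongly at larger scales. In this section graphs are regarded as geodesic spaces.

\begin{definition}\label{def:filtration}
A \emph{contracting filtration} of a locally finite graph $\Gamma$ consists of finite connected subgraphs $A_0\subset A_1\subset\cdots$ with union $\Gamma$, where $A_0$ is a vertex, together with continuous retractions $f_j\colon A_j\to A_{j-1}$ and numbers $\lambda_j\in[0,1/2]$ such that:
\begin{enumerate}
\item $f_j$ does not increase the length of any path, and multiplies the length of any path in $A_j\setminus A_{j-1}$ by at most $\lambda_j$;
\item for every $\varepsilon>0$, the distances $\dist(x,f_j(x))$ with $\lambda_j>\varepsilon$ and $x\in A_j$ are bounded.
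\end{enumerate}
\end{definition}

Let $U$ be a subset of a finite subgraph of $\Gamma$. Consider cops who choose their starting vertices and move along at most one edge per turn, and a fugitive confined to $U$ who moves along an arbitrary path between their turns. The cops \emph{sweep} $U$ if they have a strategy against which the fugitive cannot remain forever at distance greater than $1$ from all of them.

\begin{theorem}\label{thm:filtration}
Let $k\geq2$. If $\Gamma$ has a contracting filtration in which every $A_j\setminus A_{j-1}$ can be swept by $k-1$ cops, then $\scop(\Gamma)\leq k$.
\end{theorem}

Define $\pi_j\colon\Gamma\to A_j$ by $\pi_j=f_{j+1}\circ\cdots\circ f_N$ on $A_N$. This is a retraction that does not increase lengths, and $\pi_{j-1}=f_j\circ\pi_j$. The proof of the theorem rests on the following estimate.

\begin{lemma}\label{lem:slow}
For every $\varepsilon>0$ there is an integer $E\geq0$ with the following property. For any $j$, if every point $x$ of a path $\alpha$ satisfies $\dist(x,\pi_j(x))>E$, then $\pi_j$ multiplies the length of $\alpha$ by at most $\varepsilon$.
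\end{lemma}

\begin{proof}
Choose $q$ with $2^{-q}\leq\varepsilon$, let $D$ be an integer bound as in Definition~\ref{def:filtration}(2), and put $E=qD$. Let $\alpha\subset A_N$ and $x\in\alpha$. Call an index $i$ with $j<i\leq N$ \emph{active} if $\pi_i(x)\notin A_{i-1}$. Only active indices move the point. Since $\dist(x,\pi_j(x))>qD$, either there are more than $q$ active indices, or some active index has $\lambda_i\leq\varepsilon$. In both cases the product of the $\lambda_i$ over the active indices is at most $\varepsilon$.

As $A_i\setminus A_{i-1}$ is open in $A_i$, a sufficiently short subpath around $x$ is mapped by $\pi_i$ into $A_i\setminus A_{i-1}$ for every active $i$. Its length is therefore multiplied by at most $\varepsilon$. The lemma follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
The cops take $\sigma=2$. Given $\psi$, they take $\rho=E+3\psi+2$, where $E$ comes from Lemma~\ref{lem:slow} with $\varepsilon=1/\psi$. Assume that the robber is never captured. We examine positions just after a move of the cops, and write $r$ for the position of the robber.

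Call a cop at $c$ \emph{$j$-close} if $\dist(c,\pi_j(r))\leq\psi+2$. In that case every point $x$ on the next path of the robber satisfies
\begin{align*}
\dist(x,\pi_j(x))&\geq\dist(r,c)-\dist(c,\pi_j(r))-\dist(r,x)-\dist(\pi_j(r),\pi_j(x))\\
&>\rho-(\psi+2)-2\psi=E.
\end{align*}
So this path misses $A_j$, and its image under $\pi_j$ has length at most $1$. By moving towards $\pi_j(r)$ at speed $2$, the cop remains $j$-close. After finitely many stages he is within distance $1$ of $\pi_j(r)$ after each of his moves. We then say that he \emph{guards} $A_j$. While he does so, the robber cannot enter $A_j$.

A cop standing at $A_0$ guards $A_0$. Suppose that one cop guards $A_{j-1}$. The other $k-1$ cops walk to their starting vertices and sweep $A_j\setminus A_{j-1}$, treating $\pi_j(r)$ as the fugitive. We claim that some cop eventually becomes $j$-close.

Suppose not. During each move of the robber, his image under $\pi_j$ travels at most $\psi$, so it stays at distance greater than $2$ from all cops. It follows that this image never meets $A_{j-1}$. Indeed, let $x$ be on the path of the robber with $\pi_j(x)\in A_{j-1}$. Then $\pi_j(x)=\pi_{j-1}(x)$, which is within $1$ of $\pi_{j-1}(r)$, and hence within $2$ of the guard. The image is thus a fugitive confined to $A_j\setminus A_{j-1}$ that survives the sweep, a contradiction.

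The $j$-close cop goes on to guard $A_j$, and all the other cops are released. By induction, any given $A_j$ can be guarded after finitely many stages. Every ball is contained in some $A_j$, so the cops win.
\end{proof}

One cop sweeps an arc by walking through it. We need one more example.

\begin{lemma}\label{lem:sweep}
Let $P$ be a subdivided $K_{k+1}$ with $k\geq2$, and let $y$ be a vertex of $P$. Then $k-1$ cops sweep $P\setminus\{y\}$.
\end{lemma}

\begin{proof}
Let $y$ lie on the link between $u$ and $v$. Place the cops on the other $k-1$ branch vertices, and consider the component of the fugitive in the complement of the cops and $y$. If it is an open arc, then one end holds a cop, and the other end holds a cop or is $y$. The first cop walks through the arc. Otherwise the component is a star centered at $u$ or $v$, whose legs end at the cops and at $y$. The cops walk along their legs until one reaches the center, and then the previous case applies.
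\end{proof}

\section{A group with strong cop number \texorpdfstring{$k$}{k}}

Fix $k\geq2$, put $N=\binom{k+1}{2}$, and number the edges of the complete graph on $\{0,\dots,k\}$ by $e=0,\dots,N-1$. For $m\geq50$, let $\Theta_m$ be the labelled graph obtained by replacing the edge number $e$, with endpoints $u<v$, by a directed path from $u$ to $v$ labelled
\[ s_v\Bigl(\prod_{t=1}^{m}a^{em+t}\,b^{Nm+1-em-t}\Bigr)s_u. \]
Thus $\Theta_m$ is a subdivided $K_{k+1}$ with links of length $\ell_m=m(Nm+1)+2$, and it has girth $3\ell_m$. Let $\Theta$ be the disjoint union of the $\Theta_m$, and set
\[ G_k=\langle\,a,b,s_0,\dots,s_k\mid\text{labels of the simple cycles of $\Theta$}\,\rangle. \]
Let $X$ be the Cayley graph of this presentation.

\begin{theorem}\label{thm:group}
$\scop(G_k)=k$.
\end{theorem}

The proof has three parts. We check the small cancellation condition, then show that $X$ can be assembled from copies of the $\Theta_m$ attached along small trees, and finally turn this into a contracting filtration.

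\subsection{Small cancellation}
A path is \emph{reduced} if it has no backtracking. The labelling of $\Theta$ is reduced: no two edges with the same label leave, or enter, the same vertex. So a path is determined by its label and any one of its vertices, taken in a given position. A \emph{piece} is a reduced path whose label can also be read starting from a different vertex of $\Theta$.

\begin{lemma}\label{lem:pieces}
Every piece in $\Theta_m$ has length at most $p_m:=3\ell_m/m$.
\end{lemma}

\begin{proof}
Call the factors $a^ib^j$ in the product above \emph{blocks}. In $\Theta_m$ they have length $B=Nm+1$. The pair $(i,j)$ determines $m$, $e$ and $t$. Along a reduced path, consecutive blocks are separated by at most two edges. A reduced path of length at least $2B+3$ therefore contains a whole block together with the edge on each side of it. The label of this subpath occurs only once in $\Theta$, so the path is not a piece. Finally, $2B+2\leq3B\leq p_m$.
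\end{proof}

Thus every piece on a simple cycle is shorter than one sixth of that cycle. This is the graphical $C'(1/6)$ condition, and it has two standard consequences.
\begin{enumerate}
\item[(S1)] Every label-preserving map $\Theta_m\to X$ is an isometric embedding.
\item[(S2)] If a nonempty cyclically reduced word is trivial in $G_k$, then a cyclic permutation of it contains the label of more than half of a simple cycle of $\Theta$.
\end{enumerate}
These go back to Gromov and Ollivier~\cite{Oll}. For infinite $\Theta$, (S1) is \cite[Lemma 2.15]{GS}, and (S2) is Greendlinger's lemma \cite[Chapter V]{LS} applied to the diagrams of \cite[Lemma 2.13]{Gru}.

The image of a label-preserving map $\Theta_m\to X$ is called a \emph{plate of type $m$}. Every edge of $X$ lies in a plate. If a reduced path lies in two different plates, its two lifts to $\Theta$ start at different vertices, so they are pieces. We will also use that a connected subgraph of a plate of type $m$ is a tree if its intrinsic diameter is less than $\ell_m$.

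\subsection{Ordering the plates}
The layered structure below is related to the systolic nerves studied by Wise and by Osajda and Prytu{\l}a~\cite{OP}. We derive what we need directly from (S2).

Call a connected subgraph $Y\subset X$ \emph{$c$-tame} if, for each plate $Q\not\subset Y$ of type $m$, every reduced path in $Q\cap Y$ has length at most $cp_m$. Plates are $1$-tame.

\begin{lemma}\label{lem:helly}
Let $Y_1,Y_2,Y_3$ be $3$-tame.
\begin{enumerate}
\item $Y_1\cap Y_2$ is empty or connected.
\item If the $Y_i$ intersect pairwise, they have a common vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, consider closed paths $\alpha_1\alpha_2$ with $\alpha_i\subset Y_i$ whose two corners lie in different components of $Y_1\cap Y_2$. If (2) fails, consider closed paths $\alpha_1\alpha_2\alpha_3$ with $\alpha_i\subset Y_i$. In either case take a shortest one. All its sides $\alpha_i$ have positive length. It is cyclically reduced, since a backtrack at a corner can be removed by moving that corner along an edge common to the two subgraphs.

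By (S2), the closed path has a subpath $\gamma$ of length greater than $3\ell_m/2$ in a plate $Q$ of type $m$, and $Q$ contains a shorter path $\gamma'$ with the same endpoints. The corners cut $\gamma$ into at most four parts, so one part has length greater than $3\ell_m/8>3p_m$. Say this part is in $\alpha_1$. By tameness, $Q\subset Y_1$.

No other side is covered by $\gamma$. In case (1) such a side would join the corners inside $Y_1\cap Y_2$, and in case (2) it would put the corner opposite $\alpha_1$ in all three subgraphs. So we can extend $\alpha_1$ until it contains $\gamma$, moving its corners along edges that lie both in $Y_1$ and in the neighboring subgraph. Replacing $\gamma$ by $\gamma'$ now contradicts minimality.
\end{proof}

\begin{lemma}\label{lem:layers}
Let $Y_0$ be a plate, and let $Y_{n+1}$ be the union of all plates that meet $Y_n$. Then every $Y_n$ is $2$-tame.
\end{lemma}

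\begin{proof}
Suppose that $Y_n$ is $2$-tame. First, $Y_n\cup P$ is $3$-tame for each plate $P$ meeting $Y_n$. Indeed, let $Q\not\subset Y_n\cup P$ be a plate of type $m$. By Lemma~\ref{lem:helly}(1), $Q\cap Y_n$ and $Q\cap P$ are empty or connected, with diameters at most $2p_m$ and $p_m$. The components of their union are thus trees of diameter at most $3p_m$.

Now let $Q\not\subset Y_{n+1}$ be a plate of type $m$, so that $Q\cap Y_n=\emptyset$. Let $P$ and $P'$ be plates that meet both $Y_n$ and $Q$. Lemma~\ref{lem:helly}(2), applied to $Y_n\cup P$, $P'$ and $Q$, gives $P\cap P'\cap Q\neq\emptyset$. Hence $Q\cap Y_{n+1}$ is a union of pairwise intersecting trees of diameter at most $p_m$. It is therefore empty or a tree of diameter at most $2p_m$.
\end{proof}

\begin{proposition}\label{prop:order}
There are a vertex $o$ and plates $P_1,P_2,\dots$ covering $X$ with the following property. Put $A_0=\{o\}$ and $A_j=P_1\cup\dots\cup P_j$. If $P_j$ has type $m$, then $P_j\cap A_{j-1}$ is a nonempty tree of diameter at most $4p_m$.
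\end{proposition}

\begin{proof}
Keep the notation of Lemma~\ref{lem:layers}, and choose a vertex $o$ of $Y_0$. Give $Y_0$ level $0$. Give level $n+1$ to the plates that meet $Y_n$ and are not contained in it. These plates cover $X$. Well-order them by level, and arbitrarily within each level. Let $T_P$ be the intersection of $P$ with the union of the earlier plates, and put $T_{Y_0}=\{o\}$.

Let $P$ have level $n+1$ and type $m$. Then $P\cap Y_n$ is a tree of diameter at most $2p_m$. If $Q\neq P$ has level $n+1$ and meets $P$, then the tree $P\cap Q$ meets $P\cap Y_n$, by Lemma~\ref{lem:helly}(2). Hence $T_P$ is a tree of diameter at most $4p_m$.

The levels may be infinite, so it remains to rearrange the plates into a sequence. The sets $P\setminus T_P$ partition $X\setminus\{o\}$. Call $Q$ a \emph{parent} of $P$ if $Q\setminus T_Q$ meets $T_P$. Each plate has finitely many parents, all earlier in the well-order. By K\"onig's lemma it has finitely many ancestors. So the plates can be listed as $P_1=Y_0,P_2,\dots$ with each one after its parents. By induction, $A_j$ is the disjoint union of $\{o\}$ and the sets $P_i\setminus T_{P_i}$ with $i\leq j$, and $P_j\cap A_{j-1}=T_{P_j}$.
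\end{proof}

\subsection{Proof of Theorem~\ref{thm:group}}
By (S1), Lemma~\ref{lem:clique} applies with $\ell=\ell'=\ell_m$ for every $m$. Proposition~\ref{prop:haven} then gives $\scop(X)>k-1$.

For the upper bound, take the subgraphs $A_j$ of Proposition~\ref{prop:order}. Let $P_j$ have type $m$, write $\ell=\ell_m$ and $T=P_j\cap A_{j-1}$, and fix a vertex $y$ of $T$. The diameter of $T$ is at most $12\ell/m<\ell/2$. The $\ell/2$-neighborhood of $T$ in $P_j$ therefore lies in the $\ell$-ball of $P_j$ about $y$, which is a tree. So a point $x\in P_j$ at distance $t\leq\ell/2$ from $T$ has a unique nearest point $x'\in T$, and $x'$ is locally constant for $t>0$.

Define $f_j(x)$ to be the point a fraction $2t/\ell$ of the way from $x'$ to $y$ in $T$. Send the rest of $P_j$ to $y$, and fix $A_{j-1}$ pointwise. This is a piecewise linear retraction $A_j\to A_{j-1}$. It multiplies lengths in $P_j\setminus T$ by at most
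\[ \lambda_j=\frac{2}{\ell}\cdot\frac{12\ell}{m}=\frac{24}{m}\leq\frac12, \]
and it moves points by at most $2\ell_m$. Only finitely many $m$ satisfy $24/m>\varepsilon$, so we have a contracting filtration.

Finally, $A_j\setminus A_{j-1}\subset P_j\setminus\{y\}$ can be swept by $k-1$ cops, by Lemma~\ref{lem:sweep}. Theorem~\ref{thm:filtration} gives $\scop(X)\leq k$.\qed

\section{Cop numbers of coarsely simply connected graphs}\label{sec:discs}

A \emph{disc in $\Gamma$} is a triangulated closed disc $D$ with a map $\varphi\colon V(D)\to V(\Gamma)$ that sends adjacent vertices to equal or adjacent vertices. Its \emph{area} is its number of triangles. A graph is \emph{coarsely simply connected} if it is quasi-isometric to a graph in which every closed path of length $t\geq3$ is the boundary of a disc. It has a \emph{polynomial isoperimetric function} if, in addition, the area can be bounded by a polynomial in $t$.

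Hyperbolic graphs have both properties~\cite[Chapter III.H.2]{BH}. So do Cayley graphs of finitely presented groups with polynomially bounded Dehn function: enlarge the generating set, and thicken and triangulate van Kampen diagrams.

\begin{theorem}\label{thm:discs}
Let $\Gamma$ be coarsely simply connected.
\begin{enumerate}
\item If $\Gamma$ is not quasi-isometric to a tree, then $\wcop(\Gamma)=\infty$.
\item If $\Gamma$ has a polynomial isoperimetric function and is not hyperbolic, then $\scop(\Gamma)=\infty$.
\end{enumerate}
\end{theorem}

By quasi-isometry invariance, we may assume that the discs exist in $\Gamma$ itself. We first produce discs that are wide in two directions, and then use them to build havens.

\subsection{Thick quadrilaterals}
The \emph{diameter} of a set of vertices of a disc will always mean the diameter of its image in $\Gamma$. Paths and connectedness refer to the $1$-skeleton of the disc. A \emph{quadrilateral} is a disc whose boundary is divided into left, top, right and bottom arcs, consecutive arcs sharing an endpoint. It is \emph{$L$-thick} if every path joining opposite arcs has diameter at least $L$.

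We use two facts about planar triangulations. Two paths whose endpoints alternate on the boundary have a common vertex. Also, a set of vertices that meets every left--right path contains a top--bottom path, and vice versa. The latter is the Hex lemma; see~\cite{Gale}.

\begin{lemma}\label{lem:triangle}
Let $L$ be a positive integer. Suppose that the boundary of a disc $D$ is divided into three arcs $A,B,C$, and that every connected set meeting all three has diameter greater than $2L$. Then $D$ can be made an $L$-thick quadrilateral.
\end{lemma}

\begin{proof}
List the vertices of $C$ in order as $x_0,\dots,x_m$, with $x_0\in A$ and $x_m\in B$. Let $i$ be maximal such that some path $\alpha$ of diameter at most $L$ joins $x_i$ to $A$. Then $i<m$. Take the four arcs $A$, $[x_0,x_{i+1}]$, $[x_{i+1},x_m]$ and $B$.

A path from $A$ to $[x_{i+1},x_m]$ has diameter greater than $L$, by the choice of $i$. A path of diameter $d$ from $B$ to $[x_0,x_{i+1}]$ ends in $[x_0,x_i]$ after adding at most one edge, and then it meets $\alpha$. The union of the two paths meets $A$, $B$ and $C$. So $d+1+L>2L$, that is, $d\geq L$.
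\end{proof}

A \emph{$t$-detour} is a path from $x$ to $y$ that stays at distance at least $t$ from some point $z$ of some geodesic $[x,y]$. A geodesic space that is not quasi-isometric to a tree has $t$-detours for all $t$, by Manning's bottleneck criterion~\cite[Theorem 4.6]{Man}. Bonk~\cite{Bonk} proved that a geodesic space fails to be hyperbolic if and only if, for some constant $C$, it has $t$-detours of length at most $Ct$ for arbitrarily large $t$. In a graph we may take $x,y,z$ to be vertices, at the cost of a bounded change in $t$.

Let $a(L)$ be the least area of an $L$-thick quadrilateral in $\Gamma$. This is a positive non-decreasing function of the positive integer $L$.

\begin{lemma}\label{lem:area}
Under either hypothesis of Theorem~\ref{thm:discs}, $a(L)$ is finite for all $L$. Under the second, there is an integer $p$ such that $a(L)\leq L^p$ for infinitely many $L$.
\end{lemma}

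\begin{proof}
Fill the closed path formed by a $t$-detour $\gamma$ and its geodesic $[x,y]$ with a disc. Use the arcs $[x,z]$, $[z,y]$ and $\gamma$. If a set of diameter $d$ meets them at $u$, $v$ and $w$, then
\[ t\leq\dist(z,w)\leq\dist(z,u)+\dist(u,w)\leq\dist(v,u)+\dist(u,w)\leq2d. \]
By Lemma~\ref{lem:triangle}, the disc is $\lfloor t/5\rfloor$-thick. Under the second hypothesis, for arbitrarily large $t$ we can choose its boundary length at most $2Ct$, and so its area polynomial in $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:discs}}
Fix $n$. Given a quadrilateral and an $n$-tuple $c$ of vertices of $\Gamma$, let $K(s)$ be the set of vertices of the quadrilateral whose images are within $s$ of an entry of $c$. A path in $K(s)$ has diameter less than $n(2s+1)$. Indeed, the distances from one of its points fill an interval of integers, and each of the $n$ balls accounts for at most $2s+1$ values. By the Hex lemma,
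\begin{equation}\label{eq:cross}
\begin{gathered}
\text{an $n(2s+1)$-thick quadrilateral has a left--right path}\\
\text{and a top--bottom path that avoid $K(s)$.}
\end{gathered}
\end{equation}

To prove (1), fix $r$ and an $n(2r+1)$-thick quadrilateral $D$. Let $\beta(c)$ be the image of the union of two such paths avoiding $K(r)$. Every left--right path meets every top--bottom path, so $\beta$ is an $(n,r,|V(D)|)$-haven. Proposition~\ref{prop:haven} gives $\wcop(\Gamma)>n$.

To prove (2), we need havens with $H$ linear in $r$. Put $\Lambda=13n$, $N=\Lambda^{p+1}$ and $M=2N+3$. There are arbitrarily large $r$ with
\begin{equation}\label{eq:doubling}
a(\Lambda r)\leq N\,a(r).
\end{equation}
Otherwise, iteration would bound $a(L)$ below by a positive multiple of $L^{p+1}$, contrary to Lemma~\ref{lem:area}. Fix such an $r\geq M$, and a $\Lambda r$-thick quadrilateral $D$ of least area.

Given $c$, call a set of vertices of $D$ a \emph{step} if it is a pair of adjacent vertices, or a connected set of diameter at most $2r$ disjoint from $K(4r)$. Let $W_0$ be the left arc. Let $W_{i+1}$ be the union of $W_i$ and all steps that meet $W_i$.

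\begin{claim}
$W_M$ meets the right arc.
\end{claim}

Suppose not. For $1\leq i\leq M$, every left--right path meets $W_i\setminus W_{i-1}$, because edges are steps. So this set contains a top--bottom path $\gamma_i$, which we take simple and meeting the boundary only at its ends. The $\gamma_i$ are pairwise disjoint. They appear in order from left to right, because each vertex of $W_i$ is joined to the left arc within $W_i$.

For $i=1,3,\dots,2N+1$, let $D_i$ be the subdisc between $\gamma_i$ and $\gamma_{i+2}$. No two of these $N+1$ discs share a triangle. We show that each can be made $r$-thick, which contradicts~\eqref{eq:doubling}.

By~\eqref{eq:cross}, some left--right path avoids $K(6r)$. It has a subpath $\eta$ in $D_i$ from a vertex $x$ of $\gamma_i$ to $\gamma_{i+2}$. Divide the boundary of $D_i$ into three arcs as follows. The arc $A$ runs from $x$ up $\gamma_i$ and along the top, the arc $B$ runs from $x$ down $\gamma_i$ and along the bottom, and $C=\gamma_{i+2}$.

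Suppose that a connected set $S$ of diameter at most $2r$ in $D_i$ meets $A$, $B$ and $C$. As $S$ joins $A$ to $B$, it meets $\eta$. Hence $S$ avoids $K(4r)$ and is a step. It meets $\gamma_{i+2}$, which is disjoint from $W_{i+1}$, so it does not meet $\gamma_i\subset W_i$. Therefore $S$ meets both the top and the bottom arc of $D$, which is impossible since $2r<\Lambda r$. Lemma~\ref{lem:triangle} now applies to $D_i$, and the claim is proved.

\smallskip
By the claim, there is a chain of at most $M$ steps, each meeting the next, that joins the left and right arcs. Let $U$ be its union. Since $M<\Lambda r$, not all these steps are edges, so some of them avoid $K(4r)$. Every vertex of $U$ is within $M\leq r$ edges of such a step, and hence $U$ avoids $K(3r)$.

Any two vertices of $\varphi(U)$ are joined in $\Gamma$ by at most $M$ geodesics, each of length at most $2r$ and with endpoints in $\varphi(U)$. These geodesics stay at distance greater than $2r$ from $c$. In the same way we obtain a set $U'$ joining the top and bottom arcs. Then $\beta(c)=\varphi(U\cup U')$ defines an $(n,r,4Mr)$-haven. As $M$ does not depend on $r$, Proposition~\ref{prop:haven} gives $\scop(\Gamma)>n$.\qed

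\subsection{A plane with strong cop number two}
Let $\Pi$ be the graph with vertices $(x,h)$, where $h\in\ZZ$ and $x\in2^{|h|}\ZZ$. Join $(x,h)$ to $(x+2^{|h|},h)$, and to $(x,h+1)$ whenever that is a vertex. This graph is a coarse model of two horoballs glued along their boundaries. It tiles the plane by pentagons, so it is coarsely simply connected.

\begin{proposition}\label{prop:horoball}
$\scop(\Pi)=2$.
\end{proposition}

\begin{proof}
A path of length $t$ from the origin stays in the region $|x|\leq t2^t<4^t$. So the path from $(0,H)$ to $(0,-H)$ along the line $x=2^H$ is an $H/2$-detour of length $2H+2$. Thus $\Pi$ is not hyperbolic, and $\scop(\Pi)\geq2$ by~\cite{AK,EGG}.

Two cops take $\sigma=5$ and $\rho=4\psi+2$. It suffices to protect the $R$-ball about the origin. They wait at $(0,\pm2R)$ until the robber ends a stage in this ball. The following then holds with $H=2R$, just after a move of the cops: the cops are at $(y,\pm H)$, and the robber is at $(x,h)$ with $|h|\leq H$ and $|x-y|\leq2^H$.

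Increasing $|h|$ by one costs at most two edges. So if $H-|h|\leq2\psi$, the robber is within $\rho$ of a cop and is captured. Otherwise his next move stays in the region $|h|<H-\psi$, and changes $x$ by at most $\psi2^{H-\psi}\leq2^H$. The cops move to the levels $\pm(H-1)$ and make at most four horizontal steps, which restores the situation with $H-1$ in place of $H$. This cannot continue indefinitely.
\end{proof}

\section{Realization of pairs of cop numbers}

\begin{theorem}\label{thm:pairs}
Let $1\leq m\leq n\leq\infty$. There is a connected graph with weak cop number $n$ and strong cop number $m$ if and only if $m\geq2$ or $n\in\{1,\infty\}$. In that case there is one of bounded degree.
\end{theorem}

\begin{proof}
If $\scop(\Gamma)=1$, then $\Gamma$ is hyperbolic~\cite{AK,EGG}, hence coarsely simply connected. By Theorem~\ref{thm:discs}, $\wcop(\Gamma)\in\{1,\infty\}$. This proves necessity. The pairs with $n\in\{1,\infty\}$ are realized by Cayley graphs, by Corollary~\ref{corx:groups}.

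Let $2\leq m\leq n<\infty$. For each $\ell\geq20$, take two graphs, each with a marked branch vertex:
\begin{itemize}
\item a subdivided $K_{m+1}$, denoted $P_\ell$, with all links of length $\ell$;
\item a subdivided $K_{n+1}$, denoted $Q_\ell$, in which the links at the marked vertex have length $\ell$ and the others have length $\ell^2$.
\end{itemize}
Form $\Delta$ by attaching these graphs at their marked vertices to distinct vertices of a ray $v_0,v_1,\dots$. Then $\Delta$ has bounded degree, and the attached graphs are isometrically embedded. Lemma~\ref{lem:clique} and Proposition~\ref{prop:haven} give $\scop(\Delta)\geq m$, using the $P_\ell$, and $\wcop(\Delta)\geq n$, using the $Q_\ell$.

To see that $\wcop(\Delta)\leq n$, take $\sigma=\rho=1$ and start one cop at $v_0$. Suppose that he is at $v_i$. If the robber is in the graph attached at $v_i$, the cop stays there, and the other $n-1$ cops capture the robber by Lemma~\ref{lem:sweep}. Otherwise the robber is beyond $v_i$, and the cop advances to $v_{i+1}$. So the robber is captured or is driven out of every ball.

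To see that $\scop(\Delta)\leq m$, build $\Delta$ in order along the ray. Add each edge of the ray, and each $P_\ell$, in a single step. Add each $Q_\ell$ one link at a time, beginning with the short links. A long link retracts linearly onto the path of length $2\ell$ that joins its ends through the marked vertex, and here $\lambda_j=2/\ell$. Every other new part retracts to its attaching vertex, and here $\lambda_j=0$. This is a contracting filtration. Each new part is an arc or a copy of $P_\ell$ minus a vertex, so $m-1$ cops sweep it. Theorem~\ref{thm:filtration} completes the proof.
\end{proof}

\end{document}
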